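\documentclass[12pt]{report}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{ex}[theorem]{Example}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\J}{\mathcal J}
\newcommand{\Lie}{\mathcal L}
\newcommand{\h}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ad}{\mathrm{ad}}

\title{Cosets of the Johnson Filtration That Do Not Extend to Any Orientable 3-Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

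\begin{document}
\maketitle

\begin{abstract}
Let $\J(k)$ be the $k^{\rm th}$ term of the Johnson filtration in genus $g$, where $g,k\ge2$. We determine exactly when the Johnson homomorphism on $\J(k)$ can obstruct extension to all handlebodies at once. It can, unless $(g,k)=(3,2)$ or $g=2$ and $k$ is even. Outside these exceptions we find a whole coset of $\J(k+1)$ in $\J(k)$ consisting of pseudo-Anosov classes, no nonzero power of which extends to a compact orientable 3-manifold bounded by the surface, or to a nontrivial compression body. In every genus $g\ge2$, the classes with these properties contain a subset of the Torelli group that is open and dense in the topology defined by the filtration.
\end{abstract}

\chapter{Introduction}

A closed orientable surface bounds a great many 3-manifolds. To show that a homeomorphism of the surface extends to one of them, it is enough to produce the manifold. To show that it extends to none, one needs an invariant that deals with all of them simultaneously. The question has consequences in knot theory: by Casson and Gordon \cite{CG}, a fibered knot is homotopically ribbon exactly when its closed monodromy extends to a handlebody.

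The action on homology is the first invariant to try. When that action is trivial, one turns to the action on the nilpotent quotients of the fundamental group. Jorgensen \cite{Jor} and Hain \cite{Hain} showed that the first nontrivial such action can rule out every handlebody, provided that the genus and the depth lie in a certain range. We find the exact range. We also show that throughout this range the same data can rule out every compact orientable 3-manifold and every nontrivial compression body.

\section{Preliminaries}

Throughout, $\Sigma$ is a closed oriented surface of genus $g\ge2$. A \emph{compression body} is obtained from $\Sigma\times[0,1]$ by attaching 2-handles along disjoint curves in $\Sigma\times\{0\}$ and filling the resulting spheres with balls. Its outer boundary is $\Sigma=\Sigma\times\{1\}$, and the rest of its boundary is the inner boundary. It is \emph{nontrivial} if some attaching curve is essential. Handlebodies are the compression bodies with empty inner boundary. A mapping class \emph{extends} to a manifold if it is represented by the restriction to $\Sigma$ of a self-homeomorphism of that manifold.

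\begin{definition}
A mapping class is \emph{inextensible} if it is pseudo-Anosov and no nonzero power of it extends to a nontrivial compression body, or to a compact orientable 3-manifold with boundary $\Sigma$.
\end{definition}

\section{Introductory examples}

\begin{ex}\label{twists}
Choose curves $c_1,\dots,c_r$, where $c_i$ bounds a one-holed torus with symplectic homology basis $u_i,v_i$, in such a way that the $u_i\wedge v_i$ span $\bigwedge^2H_1(\Sigma;\Q)$. Any product of right-handed twists about the $c_i$ in which every $c_i$ occurs is inextensible. We will see in Section~\ref{sec:robust} that this comes down to the positivity of a sum of squares.
\end{ex}

\begin{ex}
The restriction to orientable manifolds is needed. Let $g=2$ and let $\iota$ be the hyperelliptic involution. Divide $\Sigma\times[-1,1]$ by $(x,t)\mapsto(\iota x,-t)$, remove neighborhoods of the six cone points, and glue the resulting projective planes in pairs. Every mapping class has a representative commuting with $\iota$, and every homeomorphism of the projective plane is isotopic to the identity. Hence every mapping class has a nonzero power that extends to this nonorientable manifold.
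\end{ex}

\section{Model for $\Sigma$}

Fix a disk $D\subset\Sigma$ and a basepoint on $\partial D$. The group $\pi=\pi_1(\Sigma-\mathrm{int}\,D)$ is free on standard generators $a_1,b_1,\dots,a_g,b_g$, with boundary word $\prod[a_i,b_i]$. Their classes $\alpha_i,\beta_i$ form a basis of $H=H_1(\Sigma;\Q)$ that is symplectic for the intersection form $\omega$.

Let $V=H^*=H^1(\Sigma;\Q)$, with the dual symplectic form and the dual basis $\alpha_i^*,\beta_i^*$. Unless we say otherwise, subspaces of $H$ and $V$ are rational. For a handlebody $\h$ bounded by $\Sigma$, the image of $H^1(\h;\Q)$ in $V$ is a Lagrangian. All Lagrangians arise this way, because $\Sp(2g,\Z)$ permutes them transitively.

\chapter{The mapping class group and its filtration}

\section{The Johnson filtration}

Let $\Mod(\Sigma,D)$ be the group of mapping classes fixing $D$ pointwise. We call one of its elements inextensible if its image in $\Mod(\Sigma)$ is. Let $\pi=\pi_1\supset\pi_2\supset\cdots$ be the lower central series of $\pi$, and let $\J(k)$ be the kernel of the action of $\Mod(\Sigma,D)$ on $\pi/\pi_k$. Thus $\J(2)$ is the Torelli group, as in \cite{Jor}.

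The Johnson homomorphism $\tau_k$, recalled in Chapter~\ref{ch:johnson}, assigns to $f\in\J(k)$ a $(k+1)$-linear form on $V$. Its kernel is $\J(k+1)$. The following is Jorgensen's definition, rewritten in these terms.

\begin{definition}
A class $f\in\J(k)$ is \emph{robust} if $\tau_k(f)$ has nonzero restriction to every Lagrangian of $V$.
\end{definition}

If $f$ is robust, then no element of a coset $f^n\J(k+1)$ with $n\ne0$ extends to a handlebody.

\begin{problem}\label{problem}
For which $g$ and $k$ are there robust classes in $\J(k)$? When can such a coset be kept from extending to any 3-manifold?
\end{problem}

The first Torelli classes that extend to no handlebody were found by Casson and by Johannson and Johnson; see \cite{LR}. A dimension count on the Lagrangian Grassmannian gives the following.

\begin{theorem}[Jorgensen \cite{Jor}]
Robust classes exist if $g\ge7$ and $k\ge2$, if $g\ge5$ and $k\ge3$, if $g\ge4$ and $k\ge4$, and if $g\ge3$ and $k\ge6$.
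\end{theorem}

Hain's independent work \cite{Hain} also covers $(g,k)=(3,5)$ and $(4,3)$, as is recorded in \cite{Jor}. Later, Maher and Schleimer \cite{MS} proved that in every genus $g\ge2$, every term of the filtration contains elements acting loxodromically on the compression body graph. No nonzero power of such an element extends to a nontrivial compression body (compare \cite{BJM}). The existence of individual deep examples, including in genus two, is therefore known. That result does not control cosets, and so does not answer Problem~\ref{problem}. In another direction, Malestein \cite{Mal} used Johnson homomorphisms to certify that a class is pseudo-Anosov.

\section{Statement of results}

Call $(g,k)$ \emph{exceptional} if $(g,k)=(3,2)$, or if $g=2$ and $k$ is even.

\begin{theorem}\label{main}
Let $g\ge2$ and $k\ge2$.
\begin{enumerate}
\item[(a)] If $(g,k)$ is not exceptional, there is a robust $f\in\J(k)-\J(k+1)$ such that every element of every coset $f^n\J(k+1)$, $n\neq0$, is inextensible.
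\item[(b)] If $(g,k)$ is exceptional, then for every $f\in\J(k)$ the coset $f^2\J(k+1)$ contains a class that extends to a handlebody. In particular, no class in $\J(k)$ is robust.
\end{enumerate}
\end{theorem}

Robust classes thus exist in the remaining cases $(3,3)$, $(3,4)$, $(4,2)$, $(5,2)$, $(6,2)$, and $(2,k)$ with $k$ odd, and in no others beyond those already known. The conclusion of (a) is also stronger than that of \cite{Jor,Hain} in the range they cover. If we allow smaller cosets, there are no exceptions, and we may start anywhere in the Torelli group.

\begin{theorem}\label{dense}
Let $g\ge2$, $f\in\J(2)$ and $l\ge2$. There are $\phi\in f\J(l)$ and $l'\ge l$ such that every element of every coset $\phi^n\J(l')$, $n\ne0$, is inextensible.
\end{theorem}

\begin{corollary}\label{all}
For all $g\ge2$ and $k\ge2$, every coset of $\J(k+1)$ in $\J(k)$ contains an inextensible class. In particular $\J(k)-\J(k+1)$ contains one.
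\end{corollary}

Chapter~\ref{ch:johnson} produces enough elements in the image of $\tau_k$. Section~\ref{sec:behavior} shows how an extension restricts $\tau_k$, and Section~\ref{sec:robust} constructs classes that violate all these restrictions. Counting dimensions is not enough for this. For instance, if $k=2$ and $4\le g\le6$, a Lagrangian is subject to $\binom g3$ equations, fewer than the dimension $g(g+1)/2$ of the Lagrangian Grassmannian. We use instead that the Lagrangian of a handlebody is rational. For odd $k$ we make the equations insoluble over $\mathbb R$, and for even $k$ we make them insoluble 2-adically. The exceptional pairs are treated in Section~\ref{sec:genus}, and the proofs are completed in Chapter~\ref{ch:main}.

\chapter{The Johnson homomorphisms}\label{ch:johnson}

\section{Basic definitions}

Identify $\Lie_k=(\pi_k/\pi_{k+1})\otimes\Q$ with the space of Lie polynomials in $H^{\otimes k}$. We write tensor products as products in the tensor algebra. For $f\in\J(k)$ with $k\geq2$, the rule $[x]\mapsto[f(x)x^{-1}]$ defines a linear map $\delta_f:H\to\Lie_k$, which we extend to a derivation of the tensor algebra. Put
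\[
\tau_k(f)=\sum_i\big(\alpha_i\,\delta_f(\beta_i)-\beta_i\,\delta_f(\alpha_i)\big)\in H\otimes\Lie_k\subset H^{\otimes(k+1)}.
\]
This is denoted $\tau_{1,k}$ in \cite{Jor}. Let $T_k$ be the $\Q$-span of its image. Every element of $T_k$ has a nonzero multiple in the image. For a tensor $x$, let $N(x)$ be the sum of its images under all cyclic permutations of the factors. We use these facts of Johnson \cite{J80,J83} and Morita \cite{M89,M93}.
\begin{enumerate}
\item[(J1)] The map $\tau_k$ is a homomorphism with kernel $\J(k+1)$, and it is equivariant under $\Mod(\Sigma,D)$. By Zariski density, $T_k$ is therefore invariant under $\Sp(H)$.
\item[(J2)] We have $[\J(k),\J(l)]\subset\J(k+l-1)$ and $\delta_{[f,\phi]}=[\delta_f,\delta_\phi]$.
\item[(J3)] Elements of $T_k$ are invariant under cyclic permutation of the factors.
\item[(J4)] We have $T_2=\bigwedge^3H$. The twist about a curve bounding a one-holed torus with symplectic basis $u,v$ lies in $\J(3)$, and its image under $\tau_3$ is $\pm\frac12N([u,v][u,v])$, with a sign independent of the curve.
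\end{enumerate}

A tensor $\theta=\sum x_iw_i$ with $x_i\in H$ defines a derivation $\delta_\theta$ by $\delta_\theta(y)=\sum\omega(x_i,y)w_i$ for $y\in H$. With this convention $\delta_{\tau_k(f)}=\delta_f$. We will use the standard formula for the bracket of cyclic words \cite{Kon},
\begin{equation}\label{necklace}
[\delta_{N(x)},\delta_{N(y)}]=\delta_{N(z)},\qquad z=\delta_{N(x)}(y),
\end{equation}
together with the identity $N([u,x]\,y)=-N(x\,[u,y])$.

Lie polynomials of degree at least two vanish on $(\xi,\dots,\xi)$. By (J3), every $\theta\in T_k$ therefore satisfies
\begin{equation}\label{diag}
\theta(\eta,\xi,\dots,\xi)=0=\theta(\xi,\dots,\xi,\eta)\qquad(\xi,\eta\in V).
\end{equation}

\section{Some elements of the image}

From now on $m=k-1$. For $u,v,w\in H$ set
\[
S_m(u,v,w)=N\big(v\;\ad_u^m(w)\big).
\]
The tensors in the next lemma generate the representations $[m,2]$ and $[m,1,1]$ studied by Asada and Nakamura \cite{AN}. We include a proof, since we need the lowest genera.

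\begin{lemma}\label{trees}
If $m\ge2$ is even and $u,v$ span an isotropic plane, then $S_m(u,v,v)\in T_{m+1}$. If $m$ is odd and $u,v,w$ span a 3-dimensional isotropic subspace, then $S_m(u,v,w)\in T_{m+1}$.
\end{lemma}

\begin{proof}
By (J4), (J1) and scaling, $T_3$ contains $N([u,v][u,v])=-S_2(u,v,v)$ whenever $\omega(u,v)\ne0$. The expression is polynomial in $u$ and $v$, so it lies in $T_3$ for all $u,v$. Since $S_2$ is symmetric and bilinear in its last two arguments, $S_2(u,v,w)\in T_3$ for all $u,v,w$. Also $S_1(u,v,w)\in\bigwedge^3H=T_2$.

Let $Y=-S_2(\alpha_1,\beta_2,\alpha_2)\in T_3$. Then $\delta_Y(\alpha_2)=\ad_{\alpha_1}^2(\alpha_2)$, and $\delta_Y(\alpha_i)=0$ for $i\ne2$. By \eqref{necklace}, bracketing with $Y$ has the effect
\[
S_m(\alpha_1,\alpha_2,\alpha_2)\mapsto2S_{m+2}(\alpha_1,\alpha_2,\alpha_2),\qquad
S_m(\alpha_1,\alpha_3,\alpha_2)\mapsto S_{m+2}(\alpha_1,\alpha_3,\alpha_2).
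\]
Induction and (J2) prove the lemma for these arguments. Witt's theorem and (J1) give the general case.
\end{proof}

For $\theta\in T_k$ and $\xi,\eta,\zeta\in V$ define
\[
P_\theta(\xi,\eta,\zeta)=\theta(\eta,\underbrace{\xi,\dots,\xi}_{m},\zeta),
\]
and write $P_f$ when $\theta=\tau_k(f)$.

\begin{lemma}\label{values}
Suppose that $\theta=S_m(u,v,w)$ lies in $T_{m+1}$. If $m$ is even and $v=w$, then
\[
P_\theta(\xi,\eta,\eta)=2\,\xi(u)^{m-2}\big(\xi(u)\eta(v)-\eta(u)\xi(v)\big)^2.
\]
If $m$ is odd, then $P_\theta(\xi,\eta,\zeta)=\xi(u)^{m-1}\,(u\wedge v\wedge w)(\xi,\eta,\zeta)$, where the last factor is the determinant of the nine pairings.
\end{lemma}

\begin{proof}
Both sides are polynomial in $\xi$, so we may assume $\xi(u)\ne0$. By \eqref{diag}, neither side changes when a multiple of $\xi$ is added to $\eta$ or $\zeta$. We may thus assume $\eta(u)=\zeta(u)=0$. In the expansion of $N(v\,\ad_u^mw)$, the only terms that neither begin nor end with $u$ are $vu^mw$ and $(-1)^mwu^mv$. Hence
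\[
P_\theta(\xi,\eta,\zeta)=\xi(u)^m\big(\eta(v)\zeta(w)+(-1)^m\eta(w)\zeta(v)\big),
\]
which gives both formulas.
\end{proof}

Regard $\Theta\in\Sym^{m-1}H\otimes\bigwedge^3H$ as a differential 3-form on $V$ with homogeneous polynomial coefficients. We write $\Theta(\xi,\eta,\zeta)$ for its value \emph{at the point $\xi$} on the vectors $\xi,\eta,\zeta$. A triple is \emph{isotropic} if its span is.

\begin{proposition}\label{realize}
Let $g\ge3$ and let $k$ be even. For every $\Theta\in\Sym^{k-2}H\otimes\bigwedge^3H$ there is $f\in\J(k)$ such that, on isotropic triples, $P_f$ is a nonzero constant multiple of $\Theta$.
\end{proposition}

\begin{proof}
As $(\xi,\eta,\zeta)$ runs over the linearly independent isotropic triples, the vectors $\xi^{m-1}\otimes(\xi\wedge\eta\wedge\zeta)$ run over the orbit of a highest weight vector of $\Sym^{m-1}V\otimes\bigwedge^3V$. They therefore span an irreducible representation $W$ of the symplectic group. The space of restrictions of the forms $\Theta$ to isotropic triples is $W^*$, which is irreducible too. By Lemmas~\ref{trees} and~\ref{values}, the functions $P_\theta$ with $\theta$ in the span of the orbit of $S_m(\alpha_1,\alpha_3,\alpha_2)$ give a nonzero invariant subspace of $W^*$. So they give all of $W^*$.
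\end{proof}

\chapter{Three-manifolds and $\tau_k$}

\section{The behavior of $\tau_k$ on classes that extend}\label{sec:behavior}

For a nontrivial compression body $C$, let $E(C)\subset\Mod(\Sigma,D)$ be the subgroup preserving the kernel of $\pi_1(\Sigma)\to\pi_1(C)$. It contains every class that extends to $C$. For a free orientation-reversing involution $\sigma$ of $\Sigma$, let $E(\sigma)$ be the subgroup of classes that commute with $\sigma$ in $\mathrm{Out}(\pi_1(\Sigma))$. We call the groups $E(C)$ and $E(\sigma)$ the \emph{extension subgroups}.

There are finitely many conjugacy classes of extension subgroups. Indeed, up to homeomorphism $C$ is determined by the genera of its inner boundary components, and $\sigma$ is unique.

The next lemma is a standard part of the cobordism theory of surface automorphisms; see Bonahon \cite{Bon}. We recall the argument.

\begin{lemma}\label{topology}
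If no nonzero power of $f$ lies in an extension subgroup, then $f$ is inextensible.
\end{lemma}

\begin{proof}
If $f$ is periodic or reducible, a power of $f$ preserves an essential curve. That power lies in $E(C)$, where $C$ is obtained by attaching a 2-handle along the curve. So $f$ is pseudo-Anosov, and by hypothesis no nonzero power extends to a nontrivial compression body.

Suppose that a nonzero power $\phi$ of $f$ extends to a homeomorphism $\Phi$ of a compact connected orientable $M$ with $\partial M=\Sigma$. Then $\phi$ preserves $K=\ker(\pi_1(\Sigma)\to\pi_1(M))$. Attach 2-handles inside $M$ to a collar of $\Sigma$ until all inner boundary components are spheres or are incompressible. By the loop theorem the resulting submanifold is $\pi_1$-injective. Hence $K$ is the kernel belonging to a compression body, and the hypothesis forces $K=1$.

Write $M=M_0\#M_1$, where $M_0$ is irreducible with boundary $\Sigma$ and $M_1$ is closed. The free factor $\pi_1(M_0)$ is freely indecomposable and contains $\pi_1(\Sigma)$, so $\Phi_*$ preserves it by the Kurosh theorem. As $M_0$ is aspherical, $\phi$ extends to a homotopy equivalence of $M_0$. By Waldhausen's theorem \cite{Wal} it extends to a homeomorphism of $M_0$.

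The characteristic submanifold of $M_0$ is unique up to isotopy \cite{JS,Joh}. Since $\phi$ is pseudo-Anosov, this submanifold either misses $\Sigma$ or contains it. In the first case $M_0$ has no essential annuli. Twists along essential annuli and tori generate a subgroup of finite index in the mapping class group of $M_0$ \cite[\S27]{Joh}, so $\phi$ is periodic, which is absurd. In the second case $M_0$ is an interval bundle over a closed nonorientable surface $\Sigma/\sigma$. Then $\phi_*$ extends to an automorphism of $\pi_1(\Sigma/\sigma)$, so $\phi\in E(\sigma)$, contrary to hypothesis.
\end{proof}

For handlebodies, where $r=0$, the following proposition is the obstruction of \cite{Jor}.

\begin{proposition}\label{compress}
Let $C$ be a nontrivial compression body whose inner boundary components have genera $g_1,\dots,g_r$. There are an orthogonal decomposition $V=V_0\oplus\dots\oplus V_r$, with $\dim V_j=2g_j<2g$ for $j\ge1$, and a Lagrangian $L_0\subset V_0$, with the following property. Let $L_j\subset V_j$ be arbitrary Lagrangians for $j\ge1$, let $L=L_0\oplus\dots\oplus L_r$, and let $p_j:L\to L_j$ be the projections. Then for all $f\in E(C)\cap\J(k)$ and $\xi_0,\dots,\xi_k\in L$,
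\begin{equation}\label{split}
\tau_k(f)(\xi_0,\dots,\xi_k)=\sum_{j=1}^r\tau_k(f)(p_j\xi_0,\dots,p_j\xi_k).
\end{equation}
\end{proposition}

\begin{proof}
The body $C$ is a boundary connected sum of a handlebody and $r$ products. After applying a homeomorphism, we may thus partition $\{1,\dots,g\}$ into intervals $I_0,\dots,I_r$, with $|I_j|=g_j$ for $j\ge1$, so that the kernel $K$ of $\pi\to\pi_1(C)$ is normally generated by
\[
a_i\quad(i\in I_0),\qquad c_j=\prod_{i\in I_j}[a_i,b_i]\quad(j\ge1).
\]
Nontriviality means that $g_j<g$. Let $V_j$ be spanned by the $\alpha_i^*,\beta_i^*$ with $i\in I_j$. Mapping classes supported in the subsurface bounded by $c_j$ lie in $E(C)$ and permute the Lagrangians of $V_j$ transitively. By equivariance it suffices to treat the case where each $L_j$ is spanned by the $\beta_i^*$ with $i\in I_j$. We define $L_0$ in the same way.

Let $q$ be the map from $\pi$ to the free group $F$ on the $b_i$ that kills the $a_i$. It kills $K$, and $f(K)=K$. The element $qf(a_i)=q(f(a_i)a_i^{-1})$ lies in $F_k$, and its class in $(F_k/F_{k+1})\otimes\Q$ is $w_i=q_*\delta_f(\alpha_i)$. Moreover $qf(b_i)\equiv b_i$ modulo $F_2$. The equations $qf(a_i)=1$ for $i\in I_0$ and $qf(c_j)=1$ therefore give
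\[
w_i=0\quad(i\in I_0),\qquad\sum_{i\in I_j}[w_i,\beta_i]=0\quad(j\ge1).
\]
The restriction of $\tau_k(f)$ to $L$ is $q_*\tau_k(f)=-\sum_{j\ge1}W_j$, where $W_j=\sum_{i\in I_j}\beta_iw_i$. The second equation says that $W_j$ is cyclically invariant. Every word of $W_j$ begins with a letter indexed by $I_j$, so all its letters are indexed by $I_j$. This is \eqref{split}.
\end{proof}

\begin{proposition}\label{involution}
Let $\sigma$ be a free orientation-reversing involution, and let $L\subset V$ be the fixed space of $\sigma^*$. Then $L$ is a Lagrangian, and $\tau_k(f)$ vanishes on $L$ for all $f\in E(\sigma)\cap\J(k)$.
\end{proposition}

\begin{proof}
Since $\sigma^*$ negates the symplectic form, both of its eigenspaces are isotropic, and hence Lagrangian. Isotope $\sigma$ to a homeomorphism $\sigma'$ preserving $D$ and the basepoint, and put $f'=\sigma'f\sigma'^{-1}\in\J(k)$. Then $\delta_{f'}=\sigma_*\delta_f\sigma_*^{-1}$. As $\sigma_*$ negates $\sum(\alpha_i\beta_i-\beta_i\alpha_i)$, we get $\tau_k(f')=-\sigma_*\tau_k(f)$. Thus $\tau_k(f'^{-1}f)$ restricts to $2\tau_k(f)$ on $L$. But $f'^{-1}f$ acts on $\pi_1(\Sigma)$ by an inner automorphism, so it lies in $E(\h)$ for every handlebody $\h$. By Proposition~\ref{compress}, $\tau_k(f'^{-1}f)$ vanishes on every Lagrangian.
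\end{proof}

\begin{corollary}\label{plane}
For every extension subgroup $E$ there is an isotropic plane $\Pi\subset V$ on which $\tau_k(f)$ vanishes for all $k\ge2$ and all $f\in E\cap\J(k)$.
\end{corollary}

\begin{proof}
For $E(\sigma)$ take any plane in $L$. For $E(C)$ take the span of $\beta_i^*$ and $\beta_{i'}^*$, where $i\ne i'$ do not belong to a common $I_j$ with $j\ge1$. Such indices exist because $g\ge2$ and $g_j<g$. Each $p_j(\Pi)$ with $j\ge1$ has dimension at most one, so \eqref{split} and \eqref{diag} apply.
\end{proof}

\section{Robust homeomorphisms}\label{sec:robust}

\begin{definition}
A class $f\in\J(k)$ is \emph{strongly robust} if it is robust and no nonzero multiple of $\tau_k(f)$ lies in $\tau_k(E\cap\J(k))$ for any extension subgroup $E$.
\end{definition}

\begin{theorem}\label{strong}
If $(g,k)$ is not exceptional, then $\J(k)$ contains a strongly robust class.
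\end{theorem}

The proof occupies the next three subsections.

\subsection{Odd $k$: positivity}

\begin{proposition}\label{positive}
If $k\ge3$ is odd, there is $f\in\J(k)$ with $P_f(\xi,\eta,\eta)>0$ for all linearly independent $\xi,\eta\in V$. Such an $f$ is strongly robust.
\end{proposition}

\begin{proof}
Consider the functions $P_\theta(\xi,\eta,\eta)$ for $\theta=S_m(u,v,v)$, where $u,v$ span an isotropic plane. These $\theta$ lie in $T_k$ by Lemma~\ref{trees}, and the functions are nonnegative by Lemma~\ref{values}.

Given independent $\xi,\eta$, we claim that one of the functions is positive there. Since $\dim H\ge4$, we can choose $u$ with $\xi(u)\neq0$ and $\omega(u,\cdot)\notin\mathrm{span}(\xi,\eta)$. The nonzero functional $\xi(u)\eta-\eta(u)\xi$ is then not a multiple of $\omega(u,\cdot)$, so it is nonzero on some $v\in u^\perp$. It vanishes on $u$, so $u$ and $v$ are independent. This proves the claim.

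Choose finitely many of these functions that span all the others. Their sum vanishes only where all of the functions do, so it is positive on independent pairs. A positive multiple of the corresponding sum of tensors is $\tau_k(f)$ for some $f$. This form vanishes on no plane, and Corollary~\ref{plane} finishes the proof.
\end{proof}

In Example~\ref{twists}, (J4) and Lemma~\ref{values} give
\[
P_f(\xi,\eta,\eta)=\pm\sum_i n_i\big(\xi(u_i)\eta(v_i)-\eta(u_i)\xi(v_i)\big)^2,
\]
where $n_i>0$ counts the twists about $c_i$. This is nonzero on independent pairs, so Corollary~\ref{plane} and Lemma~\ref{topology} justify the example.

\subsection{Even $k$: a 2-adic construction}

The construction below combines the three valuation classes of $\Q(\sqrt[3]2)$ with extensions of the residue field. It is in the spirit of Mordell's $p$-adic cubic form in nine variables with no nontrivial zero \cite{Mord}.

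Let $g\geq3$ and $n=g-1$. Put $\varpi=\sqrt[3]2$, $\mathbb K=\Q(\varpi)$ and $\OO=\Z_{(2)}[\varpi]$. The ring $\OO$ is a discrete valuation ring with uniformizer $\varpi$ and residue field $\F_2$. Give $\mathbb K^{2g}$ the coordinates $z_1,z_2,x_1,\dots,x_n,y_1,\dots,y_n$ and the form $dz_1\wedge dz_2+\sum dx_i\wedge dy_i$. We identify $V$, as a rational symplectic space, with
\[
\Q^2\oplus\varpi\,\Q^n\oplus\varpi^{-1}\Q^n\subset\mathbb K^{2g}.
\]
Assign weights $0$, $1$ and $-1$ to the $z_i$, $x_i$ and $y_i$ respectively, and the same weights to their differentials. A differential form with integer coefficients whose monomials all have weight divisible by $3$ takes rational values on $V$.

For a Lagrangian $L\subset V$, let $\bar L\subset\F_2^{2g}$ be the reduction of $\mathbb KL\cap\OO^{2g}$.

\begin{lemma}\label{graded}
We have $\bar L=\ell\oplus X\oplus X^\perp$, where $\ell$ is a line in the $z$-block, $X$ is a subspace of the $x$-block, and $X^\perp$ is its annihilator in the $y$-block.
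\end{lemma}

\begin{proof}
The module $\mathbb KL\cap\OO^{2g}$ is a direct summand of $\OO^{2g}$ of rank $g$, so $\bar L$ is a Lagrangian. Both $\mathbb KL$ and $\OO^{2g}$ are the direct sums of their intersections with $V$, $\varpi V$ and $\varpi^2V$. Hence $\bar L$ is spanned by reductions of vectors in the sets $\varpi^jV\cap\OO^{2g}$.

Such a vector has rational coordinates in one block. Its coordinates in the other two blocks lie in $\OO\cap\varpi\Q$ or $\OO\cap\varpi^2\Q$, and so reduce to zero. Thus $\bar L$ is the sum of its intersections with the three blocks. A Lagrangian with this property has the stated form.
\end{proof}

Suppose that a form $\Theta$ has coefficients in $\OO$ and that $\Theta(\xi,\eta,\zeta)=0$ for all $\xi,\eta,\zeta\in L$. This is a polynomial identity, so it holds on $\mathbb KL$, and its reduction holds on $\bar L$. To show that $\Theta$ vanishes on no Lagrangian of $V$, it is therefore enough to check the subspaces of Lemma~\ref{graded}.

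For an integer $n\times n$ matrix $A$, let $\gamma_A=\sum A_{ij}\,dx_j\wedge dy_i$. On a vector $x$ of the $x$-block and a vector $y$ of the $y$-block it takes the value $y\cdot Ax$. Suppose that $A$ reduces to the matrix of multiplication by an element generating $\F_{2^n}$ as a field. Then it has no invariant subspace in $\F_2^n$ other than $0$ and $\F_2^n$. Consequently,
\begin{equation}\label{irred}
\text{if }0\ne X\ne\F_2^n,\text{ there are }x\in X\text{ and }y\in X^\perp\text{ with }\gamma_A(x,y)=1.
\end{equation}

\begin{proposition}\label{constant}
If $g\ge4$, the forms $t\in\bigwedge^3H$ that vanish on no Lagrangian of $V$ are Zariski dense in $\bigwedge^3H$.
\end{proposition}

\begin{proof}
Here $n\ge3$. The union $Z$ of the proper subfields of $\F_{2^n}$ has fewer than $2^{n-1}$ elements: it has two if $n=3$, and fewer than $2^{n/2+1}$ in general. Choose $\lambda_1\notin Z$ and $\lambda_2\notin Z\cup(\lambda_1+Z)$. Each of $\lambda_1$, $\lambda_2$ and $\lambda_1+\lambda_2$ generates $\F_{2^n}$. Let $A_i$ be an integer lift of the matrix of multiplication by $\lambda_i$, and put
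\[
t_0=dx_1\wedge dx_2\wedge dx_3+dy_1\wedge dy_2\wedge dy_3+dz_1\wedge\gamma_{A_1}+dz_2\wedge\gamma_{A_2}.
\]
The weights are $3,-3,0,0$, so $t_0$ is rational on $V$.

Consider a subspace $\ell\oplus X\oplus X^\perp$. If $X=\F_2^n$, then $t_0$ is nonzero on $X$. If $X=0$, it is nonzero on $X^\perp$. Otherwise let $c=(c_1,c_2)$ span $\ell$. For $x\in X$ and $y\in X^\perp$ we have $t_0(c,x,y)=\gamma_{c_1A_1+c_2A_2}(x,y)$, and \eqref{irred} shows that this can be nonzero. So $t_0$ vanishes on no Lagrangian of $V$.

The same holds for every $t\in\bigwedge^3H$ whose coefficients in the coordinates $z,x,y$ lie in $\OO$ and agree with those of $t_0$ modulo $\varpi$. These forms include a translate of a full lattice, and so are Zariski dense.
\end{proof}

\begin{proposition}\label{quadratic}
If $g=3$, there is $\Theta_0\in\Sym^2H\otimes\bigwedge^3H$ that vanishes identically on no Lagrangian of $V$.
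\end{proposition}

\begin{proof}
Here $n=2$. Let $A$ lift the matrix of multiplication by a generator of $\F_4$. Put
\[
\mu=(z_1+z_2)\,dz_1+z_2\,dz_2,\qquad\nu=(z_1^2+z_2^2)\,dz_1+z_2^2\,dz_2,
\]
\[
\Theta_0=\mu\wedge(x_1\,dx_1\wedge dx_2+y_1\,dy_1\wedge dy_2)+\nu\wedge\gamma_A.
\]
The coefficients of $\Theta_0$ are quadratic, and its weights are $3$, $-3$ and $0$. Let $c\in\F_2^2$ span $\ell$. The values of $\mu$ and $\nu$ at the point $c$ on the vector $c$ are $c_1^2+c_1c_2+c_2^2$ and $c_1^3+c_1c_2^2+c_2^3$. Both are equal to $1$.

If $X=\F_2^2$, with standard basis $e_1,e_2$, then $\Theta_0(c+e_1,e_1,e_2)=1$. If $X=0$, the same calculation applies in the $y$-block. If $X$ is a line, choose $x$ and $y$ as in \eqref{irred}. Then $\Theta_0(c,x,y)=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{strong}}

It remains to deal with inner boundary components of large genus. Say that $t\in\bigwedge^3H$ is \emph{degenerate} if there are a symplectic subspace $V_1\subset V$ of dimension $2d$, with $3\le d<g$, and a Lagrangian $L'\subset V_1^\perp$, such that
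\begin{equation}\label{degenerate}
t(L',L',V_1)=0,\quad\text{and }t(\xi,\cdot,\cdot)|_{V_1}\text{ is a multiple of the symplectic form for all }\xi\in L'.
\end{equation}

\begin{lemma}\label{count}
The degenerate forms lie in a proper subvariety of $\bigwedge^3H$.
\end{lemma}

\begin{proof}
Fix $d$, put $s=g-d\ge1$, and work over $\C$. The pairs $(V_1,L')$ form a variety of dimension $4sd+s(s+1)/2$. For each pair, \eqref{degenerate} imposes $2d\binom s2+s\big(\binom{2d}2-1\big)$ independent linear conditions on $t$. The second number exceeds the first by
\[
s\Big(2d(d-3)+sd-1-\frac{s+1}2\Big)\ \ge\ \frac{s(5s-3)}2\ >\ 0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strong}]
Proposition~\ref{positive} settles odd $k$. Let $k$ be even, and fix a positive definite rational quadratic form $Q$ on $V$. If $g\ge4$, use Proposition~\ref{constant} and Lemma~\ref{count} to choose $t$ that is not degenerate and vanishes on no Lagrangian, and put $\Theta=Q^{(k-2)/2}\,t$. If $g=3$, then $k\ge4$, and we put $\Theta=Q^{(k-4)/2}\,\Theta_0$. In both cases $\Theta$ vanishes identically on no Lagrangian. The class $f$ given by Proposition~\ref{realize} is therefore robust.

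Suppose that a nonzero multiple of $\tau_k(f)$ lies in $\tau_k(E\cap\J(k))$. By Proposition~\ref{involution}, $E$ is not of the form $E(\sigma)$. So $E=E(C)$, and in the notation of Proposition~\ref{compress},
\begin{equation}\label{thetasplit}
\Theta(\xi,\eta,\zeta)=\sum_{j=1}^r\Theta(p_j\xi,p_j\eta,p_j\zeta)\qquad(\xi,\eta,\zeta\in L).
\end{equation}
If every $g_j\le2$, then each triple on the right is linearly dependent. Then $\Theta$ vanishes on $L$, a contradiction.

So we may assume that $g_1\ge3$, which forces $g\ge4$. Put $L'=\bigoplus_{j\ne1}L_j$. If $\xi\in L'$ and $\eta\in L_1$, every term on the right of \eqref{thetasplit} has a zero argument. Hence $t(L',L_1,L)=0$. This holds, with $L'$ fixed, for every Lagrangian $L_1\subset V_1$. It follows that $t(L',L',V_1)=0$, and that for $\xi\in L'$ the form $t(\xi,\cdot,\cdot)$ vanishes on all isotropic pairs in $V_1$. Such a form is a multiple of the symplectic form. Thus $t$ is degenerate, again a contradiction.
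\end{proof}

\section{Genus considerations}\label{sec:genus}

\begin{proposition}\label{two}
If $g=2$, $k$ is even and $f\in\J(k)$, then $f^2\J(k+1)$ contains a class that is trivial in $\Mod(\Sigma)$.
\end{proposition}

\begin{proof}
Let $\iota\in\Mod(\Sigma,D)$ lift the hyperelliptic involution. It acts on $H$ as $-1$, and hence on $H^{\otimes(k+1)}$ as $-1$. Thus $\tau_k(f\iota f^{-1}\iota^{-1})=2\tau_k(f)$. The commutator is trivial in $\Mod(\Sigma)$, where the hyperelliptic involution is central.
\end{proof}

\begin{proposition}\label{three}
If $g=3$, every coset of $\J(3)$ in $\J(2)$ contains a class that extends to a handlebody.
\end{proposition}

\begin{proof}
Let $f\in\J(2)$ and $t=\tau_2(f)$. Choose $\xi,\eta$ spanning an isotropic plane $\Pi$. The functional $t(\xi,\eta,\cdot)$ on the 2-dimensional space $\Pi^\perp/\Pi$ kills the class of some $\zeta\in\Pi^\perp-\Pi$. Then $t$ vanishes on the Lagrangian spanned by $\xi,\eta,\zeta$. Let $\h$ be a handlebody with this Lagrangian.

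Morita \cite{M89} (see also \cite{Faes}) showed that $\tau_2$ maps the group of Torelli classes extending to $\h$ onto the kernel of $\bigwedge^3H_1(\Sigma;\Z)\to\bigwedge^3H_1(\h;\Z)$. This kernel contains $t$.
\end{proof}

\chapter{The main theorem}\label{ch:main}

\begin{proof}[Proof of Theorem~\ref{main}]
For (a), let $f$ be strongly robust, as provided by Theorem~\ref{strong}. Since $\tau_k(f)\neq0$, we have $f\notin\J(k+1)$. If $\phi\in f^n\J(k+1)$ with $n\ne0$, then $\tau_k$ takes each nonzero power of $\phi$ to a nonzero multiple of $\tau_k(f)$. So no such power lies in an extension subgroup, and $\phi$ is inextensible by Lemma~\ref{topology}.

The first assertion of (b) follows from Propositions~\ref{two} and~\ref{three}. The second then follows from Proposition~\ref{compress}.
\end{proof}

For Theorem~\ref{dense} we combine Corollary~\ref{plane} with a dimension count in the manner of \cite{Jor} and \cite{Hain}. We need two standard facts.
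\begin{itemize}
\item A finitely generated group of rational unipotent matrices has a connected Zariski closure, whose dimension is the Hirsch length of the group \cite[Ch.~II]{Rag}.
\item If $g\ge2$, then $H^1(\Sp(2g,\Z);W)=0$ for every finite-dimensional algebraic representation $W$ of $\Sp(2g,\C)$; see \cite[\S16]{BMS} and \cite[\S3]{Hain}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{dense}]
Let $e$ be the Hirsch length of $\J(2)/\J(l)$. Choose an odd $k\ge l$ with
\[
k-2>e+g(2g+1).
\]
Let $\rho$ be the representation of $\Mod(\Sigma,D)$ on the complexified Malcev Lie algebra of $\pi/\pi_{k+1}$. Its kernel is $\J(k+1)$. Let $G$ be the Zariski closure of its image, and for $i\ge2$ let $U_i$ be the closure of $\rho(\J(i))$. The groups $\rho(\J(i))$ are finitely generated groups of rational unipotent matrices. So $U_l$ has codimension $e$ in $U_2$. By (J2), $U_k$ is central in $U_2$.

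The action on $H$ maps $G$ onto $\Sp(2g,\C)$ with unipotent kernel. We claim that this kernel is $U_2$. If not, then by the Levi decomposition $G/U_2$ has a quotient $W\rtimes\Sp(2g,\C)$ with $W\neq0$, in which the image of $\Sp(2g,\Z)$ is dense. But the vanishing of $H^1$ puts this image in a conjugate of $\Sp(2g,\C)$, a contradiction. Therefore
\[
\dim G=\dim U_l+e+g(2g+1).
\]

Let $E$ be an extension subgroup, and let $B$ be the closure of $\rho(E\cap\J(2))$. Comparing Hirsch lengths gives
\[
\dim BU_k-\dim B=\dim T_k-\dim\mathrm{span}\,\tau_k(E\cap\J(k)).
\]
By Corollary~\ref{plane}, the right side is at least the dimension of the restriction of $T_k$ to some isotropic plane. By (J1), we may take this plane to be $\mathrm{span}(\alpha_1^*,\alpha_2^*)$. For $c\in\Q$, the tensor $\theta=S_m(\alpha_1+c\alpha_2,\alpha_2,\alpha_2)$ lies in $T_k$, and
\[
P_\theta(\xi,\eta,\eta)=2\big(\xi(\alpha_1)+c\,\xi(\alpha_2)\big)^{k-3}\big(\xi(\alpha_1)\eta(\alpha_2)-\eta(\alpha_1)\xi(\alpha_2)\big)^2.
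\]
On our plane these functions span a space of dimension $k-2$. Hence $\dim BU_k-\dim B\ge k-2$.

Since $BU_k$ normalizes $B$, the union of the $G$-conjugates of $B$ has dimension at most
\[
\dim G-\dim BU_k+\dim B\ \le\ \dim G-(k-2)\ <\ \dim U_l.
\]
There are finitely many conjugacy classes of extension subgroups, and $\rho(f\J(l))$ is Zariski dense in the irreducible variety $\rho(f)U_l$. So there is $\phi\in f\J(l)$ such that $\rho(\phi)$ lies in none of the groups $B$, as $E$ runs over all extension subgroups.

A unipotent element lies in an algebraic subgroup as soon as one of its nonzero powers does. Thus no nonzero power of $\rho(\phi)$ lies in any $B$. Consequently, for $n\ne0$, no element of $\phi^n\J(k+1)$ has a nonzero power in an extension subgroup. Apply Lemma~\ref{topology} and take $l'=k+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{all}]
Apply Theorem~\ref{dense} with $l=k+1$. For the last assertion we need $\J(k)\ne\J(k+1)$. The kernel of $\Mod(\Sigma,D)\to\Mod(\Sigma)$ lies in $\J(2)$ and induces all inner automorphisms of $\pi_1(\Sigma)$. By (J2), the $(k-1)^{\rm st}$ term of its lower central series lies in $\J(k)$. That term contains a class acting on $\pi_1(\Sigma)$ as conjugation by the commutator $[b_1,[b_1,\dots,[b_1,b_2]\dots]]$ of weight $k-1$, which we read as $b_2$ if $k=2$. In the free quotient of $\pi_1(\Sigma)$ on $b_1,b_2$, this conjugation moves $b_1$ by an element with leading term $\pm\ad_{\beta_1}^{k-1}(\beta_2)\ne0$. So the class is not in $\J(k+1)$.
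\end{proof}

We close by comparing these results with earlier ones. Individual classes deep in the filtration that extend to no compression body were supplied in every genus $g\ge2$ by Maher and Schleimer. Whole cosets of $\J(k+1)$ that extend to no handlebody were supplied in a restricted range by Jorgensen and Hain. Theorem~\ref{main} gives whole cosets that extend to neither a nontrivial compression body nor a compact orientable 3-manifold, in a range that cannot be enlarged. Theorem~\ref{dense} shows that this behavior is generic in the Torelli group.

Our arguments do not address finite covers, since a lift of a Torelli class need not be a Torelli class. We do not know whether $\J(k)$ contains a class such that no lift of a nonzero power, to any finite cover of $\Sigma$, extends to a handlebody.

\end{document}
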